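# CLT for linear spectral statistics of random subsets of deterministic tight frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ vectors be drawn without replacement from a deterministic incoherent tight frame of $N$ vectors in dimension $m$, with $k$ and $m$ proportional to $N$. We determine the asymptotic law of smooth linear spectral statistics (LSS) of their Gram matrix, centered by the MANOVA distribution. The fluctuations are of order one. For equiangular tight frames they obey a central limit theorem (CLT) with explicit mean and covariance, while for other frames a chi-square component may appear. As an application, we settle the two rate hypotheses of Haikin, Zamir and Gavish for the Shannon transform, and we find the limit law of the noise amplification.

## 1. Introduction

Redundant systems of vectors, or frames, are used in erasure coding, compressed sensing and multiple-access communication. Typically the frame is fixed in advance and chance decides which of its vectors are active. Performance is then a function of the eigenvalues of a random Gram matrix. The only randomness in this matrix is the choice of a subset, so the theory of matrices with independent entries does not apply.

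The purpose of this paper is to find the fluctuations of linear functionals of these eigenvalues. Let $\mathbf V$ be a real or complex $m\times N$ matrix with unit columns and $\mathbf V\mathbf V^*=(N/m)\mathbf I_m$, that is, a unit-norm tight frame. It is an equiangular tight frame (ETF) if all inner products of distinct columns have the same modulus. Let $S$ be a uniformly random $k$-subset of $\{1,\dots,N\}$, and put
$$\alpha=k/N,\qquad \gamma=m/N,\qquad \mathbf P=\gamma\mathbf V^*\mathbf V .$$
Then $\mathbf P$ is an orthogonal projection with diagonal entries $\gamma$. Its principal submatrix $\mathbf P_S$ is $\gamma$ times the Gram matrix of the selected vectors.

Write $c=\alpha+\gamma-2\alpha\gamma$, $\sigma=\sqrt{\alpha(1-\alpha)\gamma(1-\gamma)}$ and $r_\pm=c\pm2\sigma$. The MANOVA law of Wachter [20] is
$$\mu(dx)=\frac{\sqrt{(r_+-x)(x-r_-)}}{2\pi\alpha x(1-x)}1_{[r_-,r_+]}(x)\,dx+\Big(1-\frac\gamma\alpha\Big)_+\delta_0+\frac{(\alpha+\gamma-1)_+}{\alpha}\delta_1 .$$
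If $s(z)=\int(x-z)^{-1}\mu(dx)$ is its Stieltjes transform, then $u=\alpha s(z)$ solves
$$z(1-z)u^2+\big((1-2\alpha)z+\alpha-\gamma\big)u+\alpha(1-\alpha)=0.\tag{1.1}$$

Farrell [7] obtained $\mu$ as the limiting spectral distribution for random Fourier frames; see also Anderson and Farrell [1]. Haikin, Zamir and Gavish [10] observed the same law numerically for deterministic frames and formulated six hypotheses. Convergence of the empirical spectral distribution was proved by Magsino, Mixon and Parshall [15] for $\gamma=1/2$, and by Kunisky [14] for incoherent tight frames in general. The last two hypotheses of [10] concern the error. Hypothesis H5 says that a nice functional of the spectrum differs from its MANOVA value by $CN^{-b}\log^{-a}N$ in mean square. Hypothesis H6 says that $a$ and $b$ are the same for all the frames considered and for the Jacobi ensemble.

CLTs for LSS are known for invariant ensembles (Johansson [13], Dumitriu and Paquette [6]), for sample covariance matrices (Bai and Silverstein [2]) and for Wigner matrices (Bai and Yao [3]). Chen and Pan [5] treated Gram matrices of independent vectors whose dimension dominates their number. For subsets of a deterministic frame we know of no corresponding result. The concentration theorem of Chatterjee and Ledoux [4] for random submatrices works on the scale $\sqrt k$, far above the true one.

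We need some notation. The matrix $\mathbf C=(\mathbf P-\gamma\mathbf I)/\sqrt{\gamma(1-\gamma)}$ has zero diagonal and rows of unit length. Define
$$\mathbf B=(|C_{ab}|^2),\qquad \tilde{\mathbf B}=(C_{ab}^2),\qquad \mathbf B_0=\mathbf B-N^{-1}\mathbf 1\mathbf 1^T,\qquad b_j=\operatorname{tr}\mathbf B^j,\qquad \tilde b_j=\operatorname{tr}\tilde{\mathbf B}^j .$$
Here $\mathbf B$ is symmetric and doubly stochastic, $\tilde{\mathbf B}$ is Hermitian, and $|\tilde b_j|\le b_j$. For a real function $f$ on $[0,1]$ let
$$G_N(f)=\operatorname{tr}f(\mathbf P_S)-k\int f\,d\mu,\qquad \Psi_j(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f(c+2\sigma\cos\theta)\cos j\theta\,d\theta .$$
Let $\mathbf h\sim N(0,\mathbf I_N)$ and $\xi_3,\xi_4,\ldots\sim N(0,1)$ be independent. Put $e_1=0$, $e_2=-b_2$, and $e_l=\tilde b_l$ for $l\ge3$. For $j\ge2$ set
$$W_j=1_{\{j\ge3\}}\sqrt{j(b_j+\tilde b_j)}\,\xi_j+1_{\{j\text{ even}\}}\Big(\frac j2\,\mathbf h^T\mathbf B_0^{j/2}\mathbf h+e_{j/2}\Big),\tag{1.2}$$
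and define $Y_N(f)=\sum_{j\ge2}\Psi_j(f)W_j$.

**Theorem 1.1.** *There is an absolute integer $r$ with the following property. Suppose that*

(a) *$\mathbf V$ is a deterministic unit-norm tight frame;*

(b) *$\alpha,\gamma\in[\delta,1-\delta]$ for a fixed $\delta>0$;*

(c) *$\sup_N N^{q/2-2}\sum_{a,b}|C_{ab}|^q<\infty$ for every $q\ge2$.*

*Then, for any $f_1,\dots,f_d\in C^r[0,1]$, the quadratic Wasserstein distance between the laws of $(G_N(f_1),\dots,G_N(f_d))$ and $(Y_N(f_1),\dots,Y_N(f_d))$ tends to zero. In particular, $EG_N(f)^2-EY_N(f)^2\to0$.*

**Remark 1.1.** Condition (c) holds whenever inner products of distinct frame vectors are $O(N^{-1/2})$. Under (b) it therefore covers every ETF and every union of mutually unbiased bases, and hence all the deterministic frames tested in [10].

**Corollary 1.1.** *Let $\mathbf V$ be an ETF. Suppose that $\alpha$ and $\gamma$ converge in $(0,1)$ and that $\tilde b_j\to\theta_j$ for each $j\ge3$. Then $(G_N(f_1),\dots,G_N(f_d))$ converges, weakly and with its first two moments, to a Gaussian vector with*
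$$EY(f)=-\Psi_2(f)-\Psi_4(f)+\sum_{l\ge3}\theta_l\Psi_{2l}(f),$$
$$\operatorname{cov}(Y(f_1),Y(f_2))=\sum_{j\ge3}j(1+\theta_j)\Psi_j(f_1)\Psi_j(f_2).$$
*For a real ETF the condition on $\tilde b_j$ always holds, with $\theta_j=1$, and*
$$EY(f)=\tfrac14\big(f(r_+)+f(r_-)\big)-\tfrac12\Psi_0(f)-2\Psi_2(f)-2\Psi_4(f).$$

**Remark 1.2.** Thus all real ETFs with given aspect ratios have the same fluctuations. These differ from those of the Jacobi ensemble, whose covariance also contains the terms $j=1,2$. For complex ETFs the limit depends on the frame. For instance, an ETF built from a skew conference matrix has $\tilde{\mathbf B}=-\mathbf B$, so $\theta_j=(-1)^j$.

**Remark 1.3.** All limit laws in Theorem 1.1 are Gaussian if and only if $\|\mathbf B_0\|\to0$; see Section 7. For two mutually unbiased bases, such as spikes and sines, the only nonzero eigenvalue of $\mathbf B_0$ is $-1$. Then $Y_N(f)$ contains the term $\chi_1^2\sum_l(-1)^ll\,\Psi_{2l}(f)$.

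Our starting point is the method of Chen and Pan [5]. They delete one vector at a time and use the Schur complement formula to obtain a martingale. They also center by the exact finite-size root of a quadratic self-consistent equation rather than by its limit. In their setting the deleted vector has independent entries, so its quadratic forms concentrate. Here only its label is random. We therefore let the root of (1.1) move the spectral parameter during the deletions, which makes the whole resolvent nearly a martingale.

Moving the spectral parameter is the method of characteristics, used for matrix diffusions by Huang and Landon [12] and von Soosten and Warzel [19]. The corresponding deterministic flow for minors appears in Shlyakhtenko and Tao [17].

Section 2 applies the theorem to H5 and H6. Section 3 reduces it to two propositions, and Section 4 collects lemmas. The propositions are proved in Sections 5 and 6. Section 7 proves Corollary 1.1 and Remark 1.3. Throughout, $K$ denotes a positive constant independent of $N$.

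## 2. Application to the hypotheses of Haikin, Zamir and Gavish

Two of the functionals in [10] are LSS, and we treat both. Their functionals of extreme eigenvalues and their hypotheses on the Kolmogorov distance are not addressed here.

### 2.1. The Shannon transform

For a fixed signal-to-noise ratio $\rho>0$, the Shannon transform is $k^{-1}\operatorname{tr}f(\mathbf P_S)$ with $f(x)=\log(1+\rho x/\gamma)$. Its deviation from the MANOVA value is $\Delta_N=G_N(f)/k$. Define $\zeta\in(0,1)$ by $\zeta+\zeta^{-1}=(c+\gamma/\rho)/\sigma$.

**Corollary 2.1.** *Under* (a)–(c),
$$k^2E\Delta_N^2=EY_N(f)^2+o(1),\qquad K^{-1}\le EY_N(f)^2\le K .$$
*For real ETFs,*
$$k^2E\Delta_N^2=-2\log(1-\zeta^2)-2\zeta^2-\zeta^4+\Big(\zeta^2+\frac{\zeta^4}2+\frac12\log(1-\zeta^2)\Big)^2+o(1).$$
*For the real or complex Jacobi ensemble with* (b) *and $k\le\min(m,N-m)$, one also has $K^{-1}\le k^2E\Delta_N^2\le K$.*

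Hence H5 and H6 hold for this functional, with $b=2$ and $a=0$. The constant $\alpha^{-2}EY_N(f)^2$ converges whenever $\alpha$, $\gamma$ and the traces $b_j,\tilde b_j$ do.

*Proof.* The function $1+\rho(c+2\sigma\cos\theta)/\gamma$ is a constant multiple of $|1+\zeta e^{i\theta}|^2$, so $\Psi_j(f)=-(-\zeta)^j/j$ for $j\ge1$. The asymptotic formulas follow from Theorem 1.1 and Corollary 1.1. The dependence of $f$ on $\gamma$ is harmless, by the last sentence of Section 3. The upper bound is (3.1). Since $b_4\ge1$ and $\tilde b_4\ge0$, we have $\operatorname{Var}Y_N(f)\ge4\Psi_4(f)^2\ge K^{-1}$.

The Jacobi ensemble is $\mathbf P_S$ for a Haar distributed projection $\mathbf P$. Concentration of Haar measure gives (3.2), so Proposition 3.2 supplies the upper bound. With $\beta=1$ or $2$, the eigenvalue density is proportional to
$$\prod_i\lambda_i^{\beta(m-k+1)/2-1}(1-\lambda_i)^{\beta(N-m-k+1)/2-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .$$
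Integration by parts along the vector field $(\lambda_i(1-\lambda_i))_i$ gives
$$\frac{\beta N}2\operatorname{cov}\big(\operatorname{tr}f(\mathbf P_S),\operatorname{tr}\mathbf P_S\big)=E\sum_i\lambda_i(1-\lambda_i)f'(\lambda_i).$$
By Proposition 3.2, the right side is at least $N/K$ for large $N$, and $\operatorname{Var}\operatorname{tr}\mathbf P_S\le K$. The Cauchy–Schwarz inequality yields the lower bound. ∎

### 2.2. The noise amplification

For $k<m$, the noise amplification is $A_N=k^{-1}\gamma\operatorname{tr}\mathbf P_S^{-1}$. Its mean-square error can be infinite. For example, spikes and sines contain $2\sqrt m$ linearly dependent vectors when $m$ is a square. The rate must therefore be understood in distribution.

**Corollary 2.2.** *Assume* (a)–(c) *and $\gamma-\alpha\ge\delta$. Then the Lévy distance between the laws of*
$$k\Big(A_N-\frac{\gamma(1-\alpha)}{\gamma-\alpha}\Big)\qquad\text{and}\qquad Y_N(\gamma/x)$$
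*tends to zero.*

*Proof.* We have $r_-=(\gamma-\alpha)^2/r_+\ge\delta^2$, and $\mu$ has no atom at $0$. Take a smooth $\varphi\ge0$ equal to $1$ on $[0,\delta^2/2]$ and to $0$ on $[\delta^2,1]$. Then $Y_N(\varphi)=0$ and $\int\varphi\,d\mu=0$, so $E(\operatorname{tr}\varphi(\mathbf P_S))^2\to0$. Hence, with probability tending to one, all eigenvalues exceed $\delta^2/2$. Now apply Theorem 1.1 to a smooth function equal to $1/x$ on $[\delta^2/2,1]$. By (1.1), $s(0)=(1-\alpha)/(\gamma-\alpha)$. ∎

## 3. Strategy for the proof of Theorem 1.1

Since $\|\mathbf B\|\le1$, $\operatorname{tr}\mathbf B=0$ and $b_2\le K$, we have $\|W_j\|_{L^2}\le Kj$. Also $|\Psi_j(f)|\le K\|f\|_{C^3}j^{-3}$. Therefore
$$\|Y_N(f)\|_{L^2}\le K\|f\|_{C^3}.\tag{3.1}$$
Let
$$t_a=\frac{1_{\{a\in S\}}-\alpha}{\sqrt{\alpha(1-\alpha)}},\qquad \mathbf T=\operatorname{diag}(t_a),\qquad Z_j=\operatorname{tr}(\mathbf T\mathbf C)^j .$$
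Note that $Z_1=0$. Lemma 4.1 will show that $G_N(f)=\sum_{j\ge2}\Psi_j(f)Z_j$ for every polynomial $f$.

**Proposition 3.1.** *Under* (a)–(c), *for any fixed $j_1,\dots,j_d\ge2$,*
$$E\,Z_{j_1}\cdots Z_{j_d}=E\,W_{j_1}\cdots W_{j_d}+O(N^{-1/2}).$$

**Proposition 3.2.** *Assume* (b). *Let $\mathbf P$ be an orthogonal projection of rank $m$, possibly random but independent of $S$, such that*
$$E\Big[\sum_{a\ne b}|P_{ab}|^{10}+\sum_a|P_{aa}-\gamma|^8\Big]\le KN^{-3}.\tag{3.2}$$
*Then $\|G_N(f)\|_{L^2}\le K\|f\|_{C^r}$ for all $f\in C^r[0,1]$, where $r\ge3$ is an absolute integer.*

*Proof of Theorem 1.1.* Each $W_j$ is a polynomial of degree at most two in Gaussian variables with bounded $L^2$ norm. Its tails are thus exponential, uniformly in $N$. Every subsequence has a further subsequence along which $\alpha$ and $\gamma$ converge and any finite collection of the $W_j$ converges in law, with all moments, to a law determined by its moments. By Proposition 3.1, the $Z_j$ converge to the same law, also with all moments. This proves the theorem for polynomials.

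Conditions (a)–(c) imply (3.2), and polynomials are dense in $C^r[0,1]$. So (3.1) and Proposition 3.2 extend the result to all $f_i\in C^r[0,1]$, as in the density argument of Shcherbina [16]. The same two bounds make the convergence uniform over compact subsets of $C^r[0,1]$. ∎

## 4. Preliminary results

### 4.1. Simplification of $G_N(f)$ for polynomials

The traces $Z_j$ were used by Kunisky [14] to study moments of products of projections. For subsets of fixed size they are exactly the centered Chebyshev statistics. Let $T_j$ be the Chebyshev polynomial with $T_j(\cos\theta)=\cos j\theta$, and put $p_j(x)=2T_j((x-c)/(2\sigma))$. Every polynomial satisfies $f=\Psi_0(f)+\sum_{j\ge1}\Psi_j(f)p_j$.

**Lemma 4.1.** *$G_N(p_j)=Z_j$ for $j\ge1$.*

*Proof.* Let $\mathbf D$ be the coordinate projection onto $S$, so that $\mathbf T\mathbf C=(\mathbf D-\alpha)(\mathbf P-\gamma)/\sigma$. By the two-subspace theorem [11], the space is an orthogonal sum of blocks of dimension one or two that are invariant under $\mathbf D$ and $\mathbf P$.

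On a two-dimensional block both projections have rank one, and $\mathbf P_S$ has one eigenvalue $\lambda$. There $\mathbf T\mathbf C$ has determinant $1$ and trace $(\lambda-c)/\sigma$. The block thus contributes $p_j(\lambda)$ to both $Z_j$ and $\operatorname{tr}p_j(\mathbf P_S)$.

Let $n_{xy}$ count the one-dimensional blocks on which $\mathbf D=x$ and $\mathbf P=y$. On these, $\mathbf T\mathbf C$ equals $\zeta_{xy}=(x-\alpha)(y-\gamma)/\sigma$. Direct calculation gives
$$\zeta_{11}\zeta_{00}=\zeta_{10}\zeta_{01}=1,\qquad p_j(1)=\zeta_{11}^j+\zeta_{00}^j,\qquad p_j(0)=\zeta_{10}^j+\zeta_{01}^j .$$
Counting dimensions gives $n_{11}-n_{00}=k+m-N$ and $n_{10}-n_{01}=k-m$. Hence
$$\operatorname{tr}p_j(\mathbf P_S)=Z_j+N\big[(\alpha+\gamma-1)\zeta_{00}^j+(\alpha-\gamma)\zeta_{01}^j\big].$$

This identity holds for any two projections with relative ranks $\alpha$ and $\gamma$. Apply it in dimension $LN$ with $\mathbf P$ Haar distributed, and let $L\to\infty$. By asymptotic freeness [18], $EZ_j/(LN)\to0$, and the expected moments of $\mathbf P_S$ tend to those of $\mu$. So the bracket equals $\alpha\int p_j\,d\mu$. ∎

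### 4.2. Useful lemmas

**Lemma 4.2.** *Fix exponents $n_1,\dots,n_v\ge1$, of which $w$ equal one. For distinct indices $a_1,\dots,a_v$,*
$$E\prod_ut_{a_u}^{n_u}=O(N^{-\lceil w/2\rceil}).$$
*If all $n_u\le2$, this expectation equals $M_w(-1/N)^{w/2}+O(N^{-(w+1)/2})$, where $M_w$ is the number of perfect matchings of $w$ points.*

*Proof.* For $w=0$ the product is bounded, and $E\prod_u t_{a_u}^2=1+O(1/N)$. Suppose that $n_1=1$. By exchangeability, $t_{a_1}$ may be replaced by the average of $t_a$ over $a\notin\{a_2,\dots,a_v\}$. Since $\sum_at_a=0$, this average is $-\sum_{u\ge2}t_{a_u}/(N-v+1)$.

Of the resulting terms, $w-1$ turn another exponent one into a two, and so lower $w$ by two. The others lower $w$ by one. Both claims follow by induction, using $M_w=(w-1)M_{w-2}$. ∎

For an oriented multigraph $\Gamma$ with $v$ vertices and $J\ge2$ edges, let
$$\Gamma(\mathbf C)=\sum_{a_1,\dots,a_v}\ \prod_{(u,u')\in\Gamma}C_{a_ua_{u'}} .$$
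Let $\Gamma^\circ(\mathbf C)$ be the same sum over distinct indices. Both vanish if $\Gamma$ has a loop. Edge multiplicities are counted without regard to orientation.

**Lemma 4.3.** *Under* (a)–(c), *$\Gamma(\mathbf C)=O(N^{v-J/2})$ and $\Gamma^\circ(\mathbf C)-\Gamma(\mathbf C)=O(N^{v-J/2-1})$. If some edge has multiplicity one, then $\Gamma(\mathbf C)=O(N^{v-J/2-1/2})$.*

*Proof.* Regard the indices as independent and uniform. By (c), each factor has $L^q$ norm $O(N^{-1/2})$ for every $q$. Hölder's inequality gives the first bound, even with absolute values inside the sum. The second follows by applying this to the graphs in which two vertices are identified.

For the third, fix all indices except those at the ends of the simple edge. The remaining sum has the form $\sum_{a,b}x_aC_{ab}y_b$, which is at most $\|\mathbf C\|\|x\|\|y\|$ in modulus. Now sum over the other indices. By the Cauchy–Schwarz inequality, $|\Gamma(\mathbf C)|$ is at most $\|\mathbf C\|N^{v-1}$ times the $L^2$ norm of the product of the other $J-1$ factors. That norm is $O(N^{-(J-1)/2})$, and $\|\mathbf C\|\le K$. ∎

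## 5. Proof of Proposition 3.1

The argument is a count of closed walks, in the spirit of Feldheim and Sodin [8]. Write $Z_{j_1}\cdots Z_{j_d}$ as a sum over $d$ closed walks with $J=\sum_ij_i$ positions in total. Group the terms by the partition $\pi$ of the positions according to equal indices. The blocks of $\pi$ are the vertices of a multigraph $\Gamma_\pi$ with $J$ edges.

Suppose that $\pi$ has $v$ blocks, $w$ of them singletons. By Lemmas 4.2 and 4.3, its contribution is $O(N^{v-J/2-w/2})$. The exponent equals $\sum(1-n/2)$, summed over the blocks of size $n\ge3$. Hence a block of size at least three costs a factor $N^{-1/2}$. So does an edge of multiplicity one.

Call $\pi$ admissible if its blocks have size at most two and $\Gamma_\pi$ has no loop and no edge of multiplicity one. We obtain
$$E\prod_iZ_{j_i}=\sum_{\pi\text{ admissible}}\ \sum_{\text{matchings of the singletons}}(-1/N)^{w/2}\,\Gamma_\pi(\mathbf C)+O(N^{-1/2}).\tag{5.1}$$
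We claim that the double sum is exactly Wick's expansion of $E\prod_iW_{j_i}$. To see this, let $\mathbf g=(\mathbf I-N^{-1}\mathbf 1\mathbf 1^T)\mathbf h$. Then
$$Eg_ag_b=\delta_{ab}-1/N,\qquad \mathbf h^T\mathbf B_0^l\mathbf h=\mathbf g^T\mathbf B^l\mathbf g .$$

For admissible $\pi$, all degrees in $\Gamma_\pi$ are two or four. A triple edge would force a simple edge, so it cannot occur. Each component is therefore a doubled path with singletons at its ends, a doubled cycle of length at least three, or a quadruple edge. The value $\Gamma_\pi(\mathbf C)$ is the product of the values of the components.

At a vertex with two distinct neighbors, either both visits pass straight through or both reverse direction. In the second case we call the vertex *turning*. Singletons also count as turning. There are three kinds of components.

*(i) A doubled cycle of length $l\ge3$ with no turning vertex.* One possibility is a single walk of length $2l$ that goes round twice. This is one partition, of value $\tilde b_l=e_l$. The other is two walks of length $l$ that go round once each. There are $l$ partitions with equal orientations, each of value $\tilde b_l$, and $l$ with opposite orientations, each of value $b_l$. Their total $l(b_l+\tilde b_l)$ is the contraction of the two terms containing $\xi_l$.

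*(ii) A doubled path, or a doubled cycle of length at least three with a turning vertex.* Cut the component at its turning vertices. Each resulting segment, of length $l$ say, is traversed back and forth by one walk of length $2l$, and each of its edges has weight $B_{ab}$.

A walk of length $2l$ can be folded in this way at any of its $l$ pairs of antipodal positions. These foldings correspond to the $l$ copies of $\mathbf g^T\mathbf B^l\mathbf g$ in $W_{2l}$, with the two ends of the segment standing for the two factors $\mathbf g$. Gluing two ends at a turning vertex is the contraction $\delta_{ab}$. Matching two singleton ends in (5.1) is the contraction $-1/N$.

This is a value-preserving bijection with the Wick contractions of the quadratic forms, except for those in which $\delta$-contractions close a chain of total length one or two. A closed chain of length one has value $\operatorname{tr}\mathbf B=0$. Closed chains of length two are accounted for next.

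*(iii) A quadruple edge.* Its value is $b_2$. It can come from two walks of length two, through two partitions. These match the two ways to join two copies of $\mathbf g^T\mathbf B\mathbf g$ by $\delta$-contractions. It can also come from one walk of length four, through one partition. In $W_4$, the $\delta$-contraction of $2\mathbf g^T\mathbf B^2\mathbf g$ with itself gives $2b_2$, and adding $e_2=-b_2$ leaves $b_2$, as required.

These cases exhaust both expansions, which proves the proposition. ∎

## 6. Proof of Proposition 3.2

Fix $z$ with $|z|\le5$ and $\eta=\Im z>0$. We write $x\lesssim y$, or $x=O_\eta(y)$, if $|x|\le K\eta^{-\kappa}y$ for an absolute constant $\kappa$. The goal is
$$\big\|\operatorname{tr}(\mathbf P_S-z)^{-1}-ks(z)\big\|_{L^2}\lesssim1 .\tag{6.1}$$

### 6.1. Deleting one vector at a time

Start from $S_N=\{1,\dots,N\}$, and obtain $S_{n-1}$ by deleting a uniform element of $S_n$. We may take $S=S_k$. Let $\mathcal F_n$ be generated by $\mathbf P,S_N,\dots,S_n$. For $k\le n\le N$ define
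$$M=ks(z),\qquad z_n=z-\frac{n-k}M,\qquad g_n=\frac Mn,$$
$$\mathbf R_n=(\mathbf P_{S_n}-z_n)^{-1},\qquad \mathbf X_n=\mathbf R_n/g_n .$$
We have $\eta/36\le\Im s(z)\le|s(z)|\le1/\eta$. Hence $\eta_n=\Im z_n$ increases with $n$, and
$$\eta\le\eta_n\le K/\eta,\qquad \|\mathbf X_n\|\le K\eta^{-2},\qquad 1/|M|\lesssim1/N .$$

With $u=\alpha s(z)$ we have $z_N=z-(1-\alpha)/u$, and (1.1) rearranges to $\gamma/(1-z_N)-(1-\gamma)/z_N=u$. This says that
$$\operatorname{tr}\mathbf R_N=M,\qquad\text{and hence}\qquad \mathbf X_N-\mathbf I=\frac{\mathbf P-\gamma\mathbf I}{z_N(1-z_N)g_N}.\tag{6.2}$$

Put $\mathbf Y_n=\mathbf X_n-\mathbf I$ and
$$\Phi_n=\sum_{a\ne b}|(\mathbf Y_n)_{ab}|^{10}+\sum_a|(\mathbf Y_n)_{aa}|^8,$$
where the indices run over $S_n$. Let $\tau$ be the largest $n>k$ with $\Phi_n>1/N$, and let $\tau=k$ if there is none. The event $\{n>\tau\}$ belongs to $\mathcal F_n$. On this event all entries of $\mathbf Y_n$ have modulus at most $N^{-1/10}$.

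### 6.2. The entries of the resolvent

**Lemma 6.1.** *If $N$ is large and $\eta\ge N^{-1/200}$, then $E\Phi_{n\vee\tau}\lesssim N^{-3}$ for $k\le n\le N$. In particular, $P(\tau>k)\lesssim N^{-2}$.*

*Proof.* Work on $\{n>\tau\}$, and drop the subscript $n$ from $\mathbf R,\mathbf X,\mathbf Y,\Phi$ and $g$.

*Step 1: row sums.* Since $\Im g/|g|\ge\eta^2/36$, we have $\Im R_{aa}\le2\Im g$ for large $N$. The resolvent identity then gives
$$\sum_i|X_{ai}|^2=\sum_i|X_{ia}|^2=\frac{\Im R_{aa}}{\eta_n|g|^2}\le w_n:=\frac{2n(\eta_n-\eta_{n-1})}{\eta_n}.\tag{6.3}$$
Here we used $\Im g/|g|^2=n\Im(-1/M)=n(\eta_n-\eta_{n-1})$.

*Step 2: one deletion.* Suppose that $i$ is deleted. By the Schur complement formula, $(\mathbf P_{S_{n-1}}-z_n)^{-1}=g\mathbf X^{(i)}$, where
$$X^{(i)}_{ab}=X_{ab}-X_{ai}X_{ib}/X_{ii}.$$
Since $z_{n-1}=z_n+1/M$, the resolvent expansion gives, in operator norm,
$$\mathbf X_{n-1}=\Big(1-\frac1n\Big)\Big(\mathbf X^{(i)}+\frac1n(\mathbf X^{(i)})^2\Big)+O_\eta(N^{-2}).$$
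Let $U_{ab}=|X_{ab}|+|(\mathbf X^2)_{ab}|$. The $(a,b)$ entry of $(\mathbf X^{(i)})^2-\mathbf X^2$ is $O_\eta(U_{ai}U_{ib})$, and $\sum_iU_{ai}U_{ib}\lesssim1$. Thus, for $a,b\ne i$, the increment $H_{ab}(i)=(\mathbf X_{n-1})_{ab}-X_{ab}$ satisfies
$$H_{ab}(i)=-\frac{X_{ai}X_{ib}}{X_{ii}}+\frac{(\mathbf X^2)_{ab}-X_{ab}}n+O_\eta\Big(\frac{U_{ai}U_{ib}}N+\frac1{N^2}\Big).$$
Let $d_i=1-1/X_{ii}$, so that $|d_i|\le2|Y_{ii}|$, and put $\mathbf Q=\mathbf X\operatorname{diag}(d_i)\mathbf X$. It follows that
$$|H_{ab}(i)|\le2|X_{ai}||X_{ib}|+O_\eta(N^{-1}),$$
$$\sum_{i\notin\{a,b\}}H_{ab}(i)=Q_{ab}+1_{\{a\ne b\}}X_{ab}+O_\eta(N^{-1}).\tag{6.4}$$
The choice of $z_n$ is what produces the cancellation in (6.4).

*Step 3: the drift of $\Phi$.* For $p=8,10$ and complex $y,h$, we have, with an absolute constant $\kappa$,
$$|y+h|^p\le|y|^p+p|y|^{p-2}\Re(\bar yh)+\kappa\big(|y|^{p-2}|h|^2+|h|^p\big).$$
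Apply this to each surviving entry, with $p=10$ off the diagonal and $p=8$ on it. Entries in the deleted row and column simply disappear from $\Phi$. We get
$$E(\Phi_{n-1}\mid\mathcal F_n)\le\Phi+\frac\kappa n\sum_{a,b}\Big[|Y_{ab}|^{p-1}\Big|\sum_{i\notin\{a,b\}}H_{ab}(i)\Big|+\sum_{i\notin\{a,b\}}\big(|Y_{ab}|^{p-2}|H_{ab}(i)|^2+|H_{ab}(i)|^p\big)\Big].$$

By Young's inequality, the $O_\eta(N^{-1})$ errors contribute at most $K|Y_{ab}|^p+O_\eta(N^{-p/2})$ to each bracket. Their total is $K\Phi+O_\eta(N^{-3})$. The term $1_{\{a\ne b\}}X_{ab}$ contributes at most $\Phi$.

The map $d\mapsto\mathbf X\operatorname{diag}(d)\mathbf X$ has norm at most $\|\mathbf X\|^2$ both from $\ell^2$ to entrywise $\ell^2$ and from $\ell^\infty$ to entrywise $\ell^\infty$. By the Riesz–Thorin theorem, the same holds for $\ell^{10}$. Therefore
$$\sum_{a\ne b}|X_{ab}|^9|Q_{ab}|\le\Phi+K\eta^{-40}\sum_i|Y_{ii}|^{10}\le\Phi+K\eta^{-40}N^{-1/5}\Phi\le K\Phi .$$

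The next three sums are bounded by Young's inequality and (6.3):
$$\sum_a|Y_{aa}|^7|Q_{aa}|\le2\sum_{a,i}|X_{ai}||X_{ia}|\big(|Y_{aa}|^8+|Y_{ii}|^8\big)\le4w_n\Phi,$$
$$\sum_{a,b,i\text{ distinct}}|X_{ab}|^8|X_{ai}|^2|X_{ib}|^2\le\sum_{a,b,i\text{ distinct}}|X_{ai}|^2\big(|X_{ab}|^{10}+|X_{ib}|^{10}\big)\le2w_n\Phi,$$
$$\sum_{a\ne i}|Y_{aa}|^6|X_{ai}|^2|X_{ia}|^2\le\sum_{a\ne i}|X_{ai}|^2\big(|Y_{aa}|^8+|X_{ia}|^8\big)\le(w_n+1)\Phi .$$
Finally, the terms of highest order satisfy
$$\sum_{a,b,i\text{ distinct}}|X_{ai}X_{ib}|^{10}\le\Phi^2\le\Phi,\qquad \sum_{a\ne i}|X_{ai}X_{ia}|^8\le\Phi .$$
Altogether, on $\{n>\tau\}$,
$$E(\Phi_{n-1}\mid\mathcal F_n)\le\Big(1+\frac{\kappa w_n+K}n\Big)\Phi_n+O_\eta(N^{-4}),$$
where $\kappa$ is absolute.

*Step 4: iteration.* We have $\sum_{n>k}w_n/n\le2\log(\eta_N/\eta)$ and $\sum_{n>k}1/n\le\log(1/\alpha)$. So the product of the growth factors is at most $K(\eta_N/\eta)^{2\kappa}\lesssim1$. By (3.2) and (6.2), $E\Phi_N\lesssim N^{-3}$. Iteration proves the first claim, and Markov's inequality for $\Phi_\tau$ gives the second. ∎

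### 6.3. Martingale decomposition of the log-determinant

Using the principal logarithm, define
$$L_n=\operatorname{tr}\log(\mathbf P_{S_n}-z_n),\qquad \ell(z)=L_N+\sum_{n=k+1}^N(\log g_n-1).$$
The spectrum of $\mathbf P$ is fixed, so $\ell$ is deterministic. It is analytic in the upper half-plane. Since $z_N'=1+(N-k)M'/M^2$, (6.2) gives
$$\ell'(z)=-Mz_N'+(N-k)M'/M=-ks(z).\tag{6.5}$$
We claim that
$$\|L_k-\ell(z)\|_{L^2}\lesssim1 .\tag{6.6}$$
Trivially $|L_k-\ell|\lesssim N$. This proves (6.6) if $N$ is bounded or $\eta<N^{-1/200}$. Otherwise Lemma 6.1 applies, and the event $\{\tau>k\}$ contributes $O_\eta(1)$ to the norm.

On $\{n>\tau\}$, let $i=i_n$ be the deleted index. By Cramer's rule, deleting $i$ at the fixed parameter $z_n$ increases the log-determinant by $\log(\mathbf R_n)_{ii}$. The branch is correct because both sides are analytic in the parameter and their difference vanishes at $\mathrm i\infty$. Moreover,
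$$\log(\mathbf R_n)_{ii}=\log g_n+\log X_{ii},$$
because $(\mathbf R_n)_{ii}$ and $g_n$ both lie in the upper half-plane.

Moving the parameter from $z_n$ to $z_{n-1}$ then adds
$$-\frac1n\operatorname{tr}\mathbf X^{(i)}+O_\eta(N^{-1})=-1-\frac1n\operatorname{tr}\mathbf Y+O_\eta(N^{-1}).$$
Consequently
$$L_{n-1}-L_n=\log g_n-1+\Big(Y_{ii}-\frac1n\operatorname{tr}\mathbf Y\Big)+O(|Y_{ii}|^2)+O_\eta(N^{-1}).\tag{6.7}$$

The term in parentheses has conditional mean zero, because $i$ is uniform on $S_n$. By Lemma 6.1,
$$E\,1_{\{n>\tau\}}|(\mathbf Y_n)_{i_ni_n}|^8\le n^{-1}E\Phi_{n\vee\tau}\lesssim N^{-4}.$$
Sum (6.7) over $n>\tau$. The martingale differences are orthogonal and each has second moment $O_\eta(N^{-1})$. Each remainder has $L^2$ norm $O_\eta(N^{-1})$. There are at most $N$ terms, so (6.6) follows.

Now $L_k'(z)=-\operatorname{tr}(\mathbf P_S-z)^{-1}$. By (6.5), (6.6) and Cauchy's formula on a circle of radius $\eta/2$, we obtain (6.1) for $\Re z\in[-1,2]$ and $0<\eta\le1$. Conjugation gives the same bound in the lower half-plane. Let $\kappa$ be the exponent in (6.1), and choose an integer $r\ge\max(3,\kappa+1)$.

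We pass to smooth functions in the manner of Haagerup and Thorbjørnsen [9]. Extend $f$ to a function supported in $(-1,2)$ with comparable $C^r$ norm. It has an almost analytic extension $\tilde f$, supported in $[-1,2]\times[-1,1]$, with $|\bar\partial\tilde f(z)|\le K\|f\|_{C^r}|\Im z|^{r-1}$. The Helffer–Sjöstrand formula gives
$$\|G_N(f)\|_{L^2}\le\frac1\pi\int|\bar\partial\tilde f(z)|\,\big\|\operatorname{tr}(\mathbf P_S-z)^{-1}-ks(z)\big\|_{L^2}\,d^2z\le K\|f\|_{C^r}.$$
This proves Proposition 3.2. ∎

## 7. Calculation of the mean and covariance

For an ETF,
$$\mathbf B=\frac{\mathbf 1\mathbf 1^T-\mathbf I}{N-1},\qquad \mathbf B_0=-\frac{\mathbf I-N^{-1}\mathbf 1\mathbf 1^T}{N-1}.$$
Thus $b_j\to1$ for $j\ge2$. In $L^2$ we have $\mathbf h^T\mathbf B_0\mathbf h\to-1$ and $\mathbf h^T\mathbf B_0^l\mathbf h\to0$ for $l\ge2$. Substituting in (1.2), and using the bounds preceding (3.1) to control the tail of the series, gives the mean and covariance in Corollary 1.1. For a real frame $\tilde{\mathbf B}=\mathbf B$, and the second form of the mean follows from
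$$f(r_+)+f(r_-)=2\Psi_0(f)+4\sum_{l\ge1}\Psi_{2l}(f).$$

It remains to justify Remark 1.3. Apart from a constant and an independent Gaussian variable, $Y_N(f)$ equals $\mathbf h^T\mathbf A\mathbf h$ with $\mathbf A=\sum_ll\,\Psi_{2l}(f)\mathbf B_0^l$. Here $\|\mathbf A\|\le K\|\mathbf B_0\|$ and $\operatorname{tr}\mathbf A^2\le K$. The cumulant of order $n\ge3$ is $2^{n-1}(n-1)!\operatorname{tr}\mathbf A^n$, which tends to zero if $\|\mathbf B_0\|\to0$.

Conversely, for $f(x)=x^2$ we have $Y_N(f)=\sigma^2\mathbf h^T\mathbf B_0\mathbf h$, whose fourth cumulant is at least $48\sigma^8\|\mathbf B_0\|^4$. If $\|\mathbf B_0\|$ does not tend to zero, some subsequence therefore has a non-Gaussian limit.
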